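# The Exact Quota Slack for Unbiased Online Apportionment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seats are divided among $n$ parties in a sequence of elections, and future votes are unknown. For $n\le3$, a known lottery gives each party its exact share in expectation and keeps its cumulative total within quota. For $n\ge4$ this is impossible, which raises the question of how large a violation must be tolerated. We show that the answer is exactly $\lfloor n/2\rfloor-1$ seats, the same as for methods that are allowed to be biased. One minimum-cost flow per election attains the bound. A refinement also makes deviations of order $\sqrt{\log nT}$ with high probability over $T$ elections. For two-way tables, we determine the optimal deviation up to a lower-order term.

**Keywords:** Apportionment, Online Rounding, Random Allocation, Quota, Discrepancy

## 1 Introduction

A body that is reapportioned again and again can promise its parties two kinds of fairness. Ex ante, each party should expect exactly its fractional share of each election. Ex post, the seats it has accumulated should stay close to the shares it has accumulated. Either promise is easy to keep alone. Fresh lotteries keep the first, and favoring whoever has fallen behind keeps the second.

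When all votes are known in advance, the promises are compatible in their strongest form. Some lottery is unbiased in every election and satisfies *global quota*, meaning that every cumulative total is the floor or the ceiling of the cumulative share. Cembrano, Correa, Griesbach and Verdugo (2025) study votes that arrive online, and prove that such a lottery exists if and only if there are at most three parties. This leaves open what an unbiased method can guarantee for four or more parties.

Our main result settles the question. For every $n$, an unbiased online method misses global quota by at most $\lfloor n/2\rfloor-1$ seats, in every realization and at all times (Theorem 1). No online method, biased or not, can promise a smaller number. Unbiasedness therefore costs no seats in the worst case (Corollary 1).

The method tracks all the cumulative allocations that its lottery could have produced so far. It steers each party's new seats toward the histories in which that party has done worst. Any single history is hard to analyze, because exact expectations sometimes force a seat on a party that is already ahead. The *difference between two histories*, however, always follows a greedy balancing process on the integers. All histories thus remain close to one another, and hence to their average, which is the cumulative share.

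Two further results build on this method. Theorem 2 keeps unbiasedness and the optimal worst case while making typical deviations far smaller than $n$. Theorem 3 treats seats that are divided by party and by district at once. The optimal deviation there is still independent of time, but it is essentially half the number of cycles through a cell of the table.

**Related literature.** Unbiased apportionment of a single house goes back to Grimmett (2004). Gölz, Peters and Procaccia (2026) treat a known sequence of elections and give a four-party example against global quota online. Naor, Srinivasan and Wajc (2025) give an unbiased online rounding of a single stream of numbers, which covers two parties. The closest work is Cembrano et al. (2025), whose three-party method also solves a flow problem over past histories in each period. They show as well that the best deviation from cumulative shares for a deterministic method is $(n-1)/2$.

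With one seat per period, the deterministic problem is the carpool problem of Fagin and Williams (1983), for which Coppersmith et al. (2011) prove that greedy is optimal. Ajtai et al. (1998) reduce online vector rounding to the signing of pairs by repeated halving. Alweiss, Liu and Sawhney (2021) and Kulkarni, Reis and Rothvoss (2024) give signing rules with small discrepancy with high probability.

To our knowledge, the three theorems are new, as is the comparison of pairs of histories under a minimum-cost lottery. Their ingredients have the following origins. The lower bound in Proposition 1 is known. The balancing process in Lemma 1 is essentially chip-firing on a line (Anderson et al., 1989), which also underlies the greedy analysis of Ajtai et al. (1998). The exchange step in Theorem 1 is the usual monotonicity argument for optimal transport. Lemma 2 adapts the convexity argument used for balancing games (Bárány, 1979). Theorems 2 and 3 combine our method with the halving of Ajtai et al. (1998).

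## 2 Formulation

There are $n\ge2$ **parties**, and we write $m=\lfloor n/2\rfloor$. An **instance** is a sequence $v^1,v^2,\dots$ of vectors in $\mathbb R^n_{\ge0}$, each with an integer sum. The entry $v_i^t$ is party $i$'s **share** in period $t$. The **roundings** of such a vector $v$ are

$$F(v)=\Big\{a\in\mathbb Z^n:\ \lfloor v_i\rfloor\le a_i\le\lceil v_i\rceil\text{ for all }i,\ \ \sum_i a_i=\sum_i v_i\Big\}.$$

An **online method** chooses $a^t\in F(v^t)$ as a function of $v^1,\dots,v^t$ and a random seed. Deterministic methods are a special case. The **cumulative share**, **cumulative allocation** and **deviation** are

$$V^t=\sum_{k\le t}v^k,\qquad A^t=\sum_{k\le t}a^k,\qquad s^t=A^t-V^t.$$

A statement holds **surely** if it holds with probability one for every instance and every period. We study two properties.

- A method is **ex ante proportional** if $\mathbb E[a^t]=v^t$ for every instance and every $t$.
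- For an integer $k\ge0$, a method has **quota slack $k$** if surely $\lfloor V_i^t\rfloor-k\le A_i^t\le\lceil V_i^t\rceil+k$ for all $i$.

Quota slack $0$ is global quota. Since $A^t$ is integral, quota slack $k$ is equivalent to the sure bound $\|s^t\|_\infty<k+1$. We write $e_i$ for the $i$th unit vector.

## 3 Two standard methods

The *independent lottery* draws an unbiased rounding afresh in each period. It is ex ante proportional but has no finite quota slack. If $v^t=(1/2,1/2)$ in every period, one party wins all of the first $t$ seats with positive probability.

The *greedy method* rounds up the parties that would otherwise be furthest behind. It keeps $\|s^t\|_\infty\le(n-1)/2$ (Cembrano et al., 2025), but it is biased. If shares alternate between $(0.4,0.6)$ and $(0.6,0.4)$, the first party is behind after every odd period and is never ahead.

A method with both properties must correct past errors, and its corrections in different histories must cancel exactly.

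## 4 Results

### 4.1 The lower bound

The deterministic lower bound of Coppersmith et al. (2011) and Cembrano et al. (2025) applies equally to sure guarantees of randomized methods.

**Proposition 1.** *For every online method and every $\alpha<(n-1)/2$, there are an instance and a period in which $\|s^t\|_\infty>\alpha$ with positive probability.*

Appendix A.2 derives this from a lemma that we also need for tables.

### 4.2 An optimal unbiased method

**Theorem 1.** *For every $n\ge2$ there is an ex ante proportional online method such that surely*

$$\|s^t\|_\infty<\lfloor n/2\rfloor.$$

*On any instance, $A^t$ takes at most $1+(n-1)t$ values. For rational shares, the period-$t$ lottery can be computed in time polynomial in the encoding length of $v^1,\dots,v^t$.*

Since $(n-1)/2>m-1$, Proposition 1 shows that the resulting slack cannot be lowered.

**Corollary 1.** *The least quota slack of an ex ante proportional online method is $\lfloor n/2\rfloor-1$. This is also the least quota slack of an arbitrary online method.*

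We call the construction the *minimum-cost lottery*. Let $p$ be the distribution of $A^{t-1}$, which the method can compute from past shares. On seeing $v^t$, it chooses a joint distribution $\pi$ of pairs $(A,a)$ to solve

$$\text{minimize }\ \mathbb E_\pi\langle A,a\rangle\quad\text{subject to}\quad A\sim p,\quad a\in F(v^t),\quad \mathbb E_\pi[a]=v^t. \tag{1}$$

It then draws $a^t$ from $\pi$, conditional on the realized value of $A^{t-1}$. Thus, in any history, a seat for a party costs the number of seats that the party already holds there.

The last constraint in (1) gives ex ante proportionality. For the sure bound, take two histories whose cumulative allocations differ by $d$. Suppose the first rounds party $i$ up and party $j$ down, and the second does the reverse. Optimality forces $d_i\le d_j$, since otherwise exchanging the two decisions would be cheaper. So the difference changes only by moving a unit from a weakly higher coordinate to a weakly lower one. Starting from zero, such moves never take a coordinate outside $[-m,m]$. Appendix A.1 gives the full proof.

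**Example 1.** The table shows a run with four parties. Each row lists the possible cumulative allocations and their probabilities.

| $t$ | $v^t$ | Distribution of $A^t$ |
|---|---|---|
| 1 | $(\frac12,\frac12,0,0)$ | $(1,0,0,0):\frac12,\quad(0,1,0,0):\frac12$ |
| 2 | $(0,0,\frac12,\frac12)$ | $(1,0,1,0):\frac12,\quad(0,1,0,1):\frac12$ |
| 3 | $(\frac13,0,\frac23,0)$ | $(2,0,1,0):\frac13,\quad(1,0,2,0):\frac16,\quad(0,1,1,1):\frac12$ |
| 4 | $(\frac34,\frac14,0,0)$ | $(3,0,1,0):\frac1{12},\quad(2,1,1,0):\frac14,\quad(2,0,2,0):\frac16,\quad(1,1,1,1):\frac12$ |

In the first three periods, all feasible lotteries have the same cost. In period 4, party 1 must win with probability $3/4$. It therefore sometimes wins in the history $(2,0,1,0)$, where it is already above quota. The method permits this only after giving party 1 the seat in both other histories, so the gap between its best and worst totals remains two.

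### 4.3 Typical deviations

The bound of Theorem 1 covers every realization, however unlikely. On a fixed instance, much smaller deviations can be made the norm without weakening either guarantee.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For all $n\ge2$, $T\ge1$ and $\delta\in(0,1/2]$, some online method is ex ante proportional, has quota slack $\lfloor n/2\rfloor-1$, and satisfies, on every instance,*

$$\Pr\Big[\max_{t\le T}\|s^t\|_\infty\le C\sqrt{\log(nT/\delta)}\Big]\ge1-\delta.$$

The method first uses Theorem 1 to round shares, without bias, to a fine dyadic grid. It then removes one binary digit at a time. Each digit has its own low-discrepancy signing rule, which switches to greedy before it can endanger the worst-case bound. A fair coin removes the bias of each rule, and the sure bounds of the stages add up to exactly $m$. Halving alone would suffice for shares on a known dyadic grid. The first stage is what accommodates shares such as $1/3$. The proof is in Appendix A.3.

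### 4.4 Scope of the optimality

Corollary 1 is exact for every $n$ when violations are counted in seats. One can also ask for the least real $\alpha$ such that some ex ante proportional method surely keeps $\|s^t\|_\infty\le\alpha$. For odd $n$, our results give $\alpha=(n-1)/2$, the deterministic optimum. For $n=2$ they give $\alpha=1$, because a party with a tiny share must sometimes win. For even $n\ge4$, they place $\alpha$ between $(n-1)/2$ and $n/2$, and we do not determine it further.

## 5 Beyond a single list of parties

Suppose now that each $v^t$ is a nonnegative $r\times c$ table with integer row and column sums, where $r,c\ge2$. Rows might be districts and columns parties. Let $F(v)$ consist of the tables that round each cell to an adjacent integer and preserve all row and column sums. The table $v$ is a convex combination of these roundings (Cox, 1987). The other definitions are unchanged.

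Identify cells with the edges of the complete bipartite graph on rows and columns. The number of cycles through a given cell is

$$\kappa=\sum_{k=1}^{\min(r,c)-1}\frac{(r-1)!}{(r-1-k)!}\cdot\frac{(c-1)!}{(c-1-k)!}.$$

**Theorem 3.** *For $r\times c$ tables, no online method surely keeps $\|s^t\|_\infty\le\alpha$ for any $\alpha<\kappa/2$. Some ex ante proportional online method surely keeps*

$$\|s^t\|_\infty\le\frac{\kappa}{2}+\frac{rc}{2}+1.$$

The proof is in Appendix A.4. The ratio of the two bounds tends to one as the table grows with $r,c\ge3$. Unbiasedness again costs little, but the second set of exact totals costs a great deal. For a $5\times5$ table, $\kappa/2$ is already $656$.

## 6 Conclusion and future work

Unbiased online apportionment is possible for any number of parties with no more quota slack than a biased method needs. Two questions remain. One is the exact real-valued constant for even $n\ge4$. The other concerns memory. The minimum-cost lottery stores a list of histories that may grow linearly with time, and it would be useful to attain the same guarantee with a list whose length depends only on $n$.

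## References

Ajtai, M., J. Aspnes, M. Naor, Y. Rabani, L. J. Schulman, and O. Waarts (1998). "Fairness in Scheduling." *Journal of Algorithms* 29, 306–357.

Alweiss, R., Y. P. Liu, and M. Sawhney (2021). "Discrepancy Minimization via a Self-Balancing Walk." *STOC*. arXiv:2006.14009.

Anderson, R., L. Lovász, P. Shor, J. Spencer, É. Tardos, and S. Winograd (1989). "Disks, Balls, and Walls: Analysis of a Combinatorial Game." *American Mathematical Monthly* 96, 481–493.

Bárány, I. (1979). "On a Class of Balancing Games." *Journal of Combinatorial Theory, Series A* 26, 115–126.

Block, H. D., and S. A. Levin (1970). "On the Boundedness of an Iterative Procedure for Solving a System of Linear Inequalities." *Proceedings of the American Mathematical Society* 26, 229–235.

Cembrano, J., J. Correa, S. M. Griesbach, and V. Verdugo (2025). "Online Proportional Apportionment." arXiv:2510.14752.

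Coppersmith, D., T. Nowicki, G. Paleologo, C. Tresser, and C. W. Wu (2011). "The Optimality of the Online Greedy Algorithm in Carpool and Chairman Assignment Problems." *ACM Transactions on Algorithms* 7(3).

Cox, L. H. (1987). "A Constructive Procedure for Unbiased Controlled Rounding." *Journal of the American Statistical Association* 82, 520–524.

Fagin, R., and J. H. Williams (1983). "A Fair Carpool Scheduling Algorithm." *IBM Journal of Research and Development* 27, 133–139.

Gölz, P., D. Peters, and A. D. Procaccia (2026). "In This Apportionment Lottery, the House Always Wins." *Operations Research* 74, 390–407.

Grimmett, G. (2004). "Stochastic Apportionment." *American Mathematical Monthly* 111, 299–307.

Kulkarni, J., V. Reis, and T. Rothvoss (2024). "Optimal Online Discrepancy Minimization." *STOC*.

Naor, J., A. Srinivasan, and D. Wajc (2025). "Online Dependent Rounding Schemes for Bipartite Matchings, with Applications." *SODA*. arXiv:2301.08680.

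## Appendix A: Proofs

### A.1 Proof of Theorem 1

Let $z\in\mathbb Z^n$ list the integers $-m,\dots,m$, omitting $0$ when $n$ is even. For $d\in\mathbb Z^n$ and $h\in\mathbb Z$, put $\Phi_h(d)=\sum_k(d_k-h)_+$, where $x_+=\max(x,0)$. Define

$$Q=\Big\{d\in\mathbb Z^n:\ \sum_kd_k=0,\ \ \Phi_h(d)\le\Phi_h(z)\text{ for all }h\in\mathbb Z\Big\}.$$

**Lemma 1.**

1. *Every $d\in Q$ has $\|d\|_\infty\le m$.*
2. *Every $d\in\mathbb Z^n$ with zero sum and $\|d\|_\infty\le m/2$ belongs to $Q$. In particular, $0\in Q$.*
3. *If $d\in Q$, $i\ne j$ and $d_i\le d_j$, then $d+e_i-e_j\in Q$.*

*Proof.* For a vector with zero sum,

$$\Phi_h(d)=\Phi_{-h}(-d)-nh. \tag{2}$$

Since $-z$ is a permutation of $z$, it follows that $Q=-Q$. For $d\in Q$, the inequality $\Phi_m(d)\le\Phi_m(z)=0$ gives $d_k\le m$ for all $k$. This proves the first claim.

For the second claim, by (2) it suffices to consider $h\ge0$. If $h>m/2$, then $\Phi_h(d)=0$. If $0\le h\le m/2$, convexity gives

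$$(x-h)_+\le\frac{(m/2-h)(x+m/2)}{m}\qquad\text{for }|x|\le m/2.$$

Summing over coordinates and using $n\le2m+1$,

$$\Phi_h(d)\le\frac{(2m+1)(m/2-h)}2\le\frac{(m-h)(m-h+1)}2=\Phi_h(z).$$

For the third claim, observe that

$$\Phi_h(d+e_i-e_j)-\Phi_h(d)=\mathbf 1[d_i\ge h]-\mathbf 1[d_j>h].$$

As $d_i\le d_j$, this is positive only if $d_i=d_j=h$, and then it equals one. Consider that case. Every integer vector $x$ satisfies

$$\Phi_{h-1}(x)-2\Phi_h(x)+\Phi_{h+1}(x)=\#\{k:x_k=h\}.$$

The right side is at least two for $d$ and at most one for $z$. Hence

$$2\Phi_h(d)\le\Phi_{h-1}(z)+\Phi_{h+1}(z)-2\le2\Phi_h(z)-1.$$

By integrality, $\Phi_h(d)+1\le\Phi_h(z)$, as required. ∎

*Proof of Theorem 1.*

**Part 1: Computing the lottery.** Fix a period and write $v=v^t$. Let $p_A>0$ be the probabilities of the possible values $A$ of $A^{t-1}$. Put $\rho_i=v_i-\lfloor v_i\rfloor$ and $H=\sum_i\rho_i$, which is an integer. Consider the flow problem

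$$\min\sum_{A,i}A_if_{A,i}\quad\text{subject to}\quad0\le f_{A,i}\le p_A,\quad\sum_if_{A,i}=Hp_A,\quad\sum_Af_{A,i}=\rho_i. \tag{3}$$

It is feasible, since we may take $f_{A,i}=p_A\rho_i$. Any feasible $\pi$ in (1) gives a feasible flow: let $f_{A,i}$ be the probability that the old allocation is $A$ and $a_i=\lfloor v_i\rfloor+1$. The two objective values differ by the constant $\sum_Ap_A\langle A,\lfloor v\rfloor\rangle$.

Conversely, every feasible flow arises from a feasible $\pi$ by systematic sampling, as in Grimmett (2004). Given $A$, start from $\lfloor v\rfloor$ and add a seat for each party with $f_{A,i}=p_A$. Let $k_A$ be the number of parties with $0<f_{A,i}<p_A$. Lay half-open intervals of lengths $f_{A,i}$ for these parties end to end, starting at zero. Their total length is an integer multiple of $p_A$. Draw $U$ uniformly from $[0,p_A)$, and add a seat for each party whose interval meets $U+p_A\mathbb Z$. Exactly $H$ seats are added, and party $i$ receives one with conditional probability $f_{A,i}/p_A$.

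The method takes an optimal vertex of (3), chosen by a fixed rule, and applies this sampling. The resulting $\pi$ solves (1). In particular, $\mathbb E[a^t]=v^t$.

**Part 2: Size of the lottery.** Given $A$, the sampling has at most $\max(1,k_A)$ outcomes. Indeed, the outcome changes only when $U$ passes one of the interior endpoints, reduced modulo $p_A$.

At a vertex of (3), the pairs $(A,i)$ with $0<f_{A,i}<p_A$ form a forest, since flow could be pushed in either direction around a cycle. Counting the edges of this forest gives

$$\sum_{A:\,k_A>0}(k_A-1)\le n-1.$$

So the number of possible cumulative allocations grows by at most $n-1$ per period.

Suppose $D$ is a common denominator of all shares so far, and all $p_A$ are multiples of $1/D$. By flow integrality, so are all $f_{A,i}$. The probabilities under $\pi$ are lengths of sets of values of $U$, so they too are multiples of $1/D$. By induction, (3) has polynomial encoding length in every period, and an optimal vertex can be found in polynomial time.

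**Part 3: Comparing two histories.** We claim that the difference between any two possible values of $A^t$ lies in $Q$. This holds for $t=0$. Assume it for $t-1$, and take $(A,a)$ and $(A',a')$ in the support of $\pi$, possibly with $A=A'$. Put

$$d=A-A'\in Q,\qquad I=\{i:a_i>a_i'\},\qquad J=\{j:a_j<a_j'\}.$$

Both $a$ and $a'$ lie in $F(v)$. Hence $a-a'=\sum_{i\in I}e_i-\sum_{j\in J}e_j$ and $|I|=|J|$.

Fix $i\in I$ and $j\in J$. The vectors $b=a-e_i+e_j$ and $b'=a'+e_i-e_j$ lie in $F(v)$, and $b+b'=a+a'$. Move a small mass $\varepsilon>0$ from $(A,a)$ to $(A,b)$, and the same mass from $(A',a')$ to $(A',b')$. The constraints of (1) still hold, and the cost changes by $\varepsilon(d_j-d_i)$. Optimality gives $d_i\le d_j$.

Now match $I$ with $J$, and add $e_i-e_j$ to $d$ for one matched pair at a time. The pairs are disjoint, so each still satisfies $d_i\le d_j$ when its turn comes. By Lemma 1, the final vector $(A+a)-(A'+a')$ lies in $Q$. This proves the claim.

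**Part 4: Averaging.** Let $q$ be the distribution of $A^t$, and let $q_A>0$. Since $\mathbb E[A^t]=V^t$,

$$A-V^t=\sum_{A'\ne A}q_{A'}(A-A').$$

Part 3 and Lemma 1 give $\|A-V^t\|_\infty\le(1-q_A)m<m$. ∎

### A.2 Proof of Proposition 1

**Lemma 2.** *Let $E\subset\mathbb R^N$ be a finite set of pairwise nonparallel vectors, each with first coordinate $1$. Let $R\subset\mathbb R^N$ be nonempty. Suppose that for all $x\in R$, $u\in E$ and $\lambda\in(0,1)$, at least one of $x-\lambda u$ and $x+(1-\lambda)u$ lies in $R$. Then $\sup_{x\in R}\|x\|_\infty\ge|E|/2$.*

*Proof.* We may assume that $R$ is bounded. Its closure satisfies the same hypothesis, by passing to subsequences, so we may assume that $R$ is compact. Choose a linear functional $g$ that takes distinct values on $E$. Let $K\subset\mathbb R^2$ be the convex hull of $\{(x_1,g(x)):x\in R\}$.

Fix $u\in E$. The function $(y_1,y_2)\mapsto y_2-g(u)y_1$ attains its maximum over $K$ at the image $y$ of some $x\in R$. Its maximizers form a segment

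$$\{y+\tau(1,g(u)):-p\le\tau\le q\},\qquad p,q\ge0.$$

The hypothesis implies that $\lambda\le p$ or $1-\lambda\le q$ for every $\lambda\in(0,1)$. Hence $p+q\ge1$.

The upper boundary of $K$ therefore has slope $g(u)$ over an interval of length at least one. The slopes are distinct, so these intervals have disjoint interiors. The projection of $K$ on the first axis thus has length at least $|E|$, and some $x\in R$ has $|x_1|\ge|E|/2$. ∎

*Proof of Proposition 1.* Let $R$ be the set of deviations that the method reaches with positive probability on some instance. Let $E=\{e_1-e_j:j\ne1\}$. Any finite sequence of shares can be followed by $\lambda e_1+(1-\lambda)e_j$, whose only roundings are $e_j$ and $e_1$. With $u=e_1-e_j$, they change the deviation by $-\lambda u$ and $(1-\lambda)u$. So Lemma 2 applies with $|E|=n-1$. ∎

### A.3 Proof of Theorem 2

A **signing rule** receives vectors of the form $e_i-e_j$ one at a time and irrevocably gives each a sign.

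We use the theorem of Kulkarni, Reis and Rothvoss (2024). Given $n$ and $M$, there is a randomized online algorithm that signs any fixed sequence of $M$ vectors in $\mathbb R^n$ of Euclidean norm at most one so that every signed partial sum is subgaussian with an absolute constant. Rescaling and a union bound over coordinates and partial sums give the following. For $\eta\in(0,1/2]$ and any fixed input, some signing rule $B$, depending only on $n$ and $M$, keeps its first $M$ partial sums within

$$\beta=C_0\sqrt{\log(nM/\eta)}$$

in the maximum norm with probability at least $1-\eta$. Here $C_0$ is an absolute constant.

**Lemma 3.** *There is a signing rule with the following properties on every fixed input.*

1. *Every partial sum has maximum norm at most $m$.*
2. *Every sign has mean zero.*
3. *With probability at least $1-\eta$, the first $M$ partial sums have maximum norm at most $2\beta$.*

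*Proof.* Follow $B$ until it has signed $M$ vectors or proposes a partial sum of maximum norm greater than $m/2$. In the latter case, reject the proposal. From then on, act greedily. That is, given the current sum $d$ and a pair labeled so that $d_i\le d_j$, choose the sign that adds $e_i-e_j$. By Lemma 1, all partial sums lie in $Q$, which gives the first property.

Consider the event that $B$, left to run, stays within $\beta$. If no proposal is rejected, the first $M$ sums are within $\beta$. If one is rejected, then $\beta>m/2$, and all sums are within $m<2\beta$. This gives the third property.

Finally, run this rule internally and multiply all its outputs by one independent uniform sign. This preserves all norms and gives the second property. ∎

*Proof of Theorem 2.* Put $L=\lceil\log_2n\rceil$, $M=nT$ and $\eta=\delta/L$. Take independent copies $B_1,\dots,B_L$ of the rule in Lemma 3. Independently, run the method of Theorem 1 on the instance $(2^Lv^t)_t$, and call its output $y_L^t$.

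In period $t$, perform the following step for $\ell=L,\dots,1$. The integer vector $y_\ell^t$ has the even sum $2^\ell\sum_iv_i^t$, so it has an even number of odd coordinates. Pair them in increasing order of index. Submit $e_i-e_j$ to $B_\ell$ for each pair, and let $w_\ell^t$ be the signed sum of these vectors. Set

$$y_{\ell-1}^t=\tfrac12\,(y_\ell^t+w_\ell^t). \tag{4}$$

This is an integer vector with sum $2^{\ell-1}\sum_iv_i^t$. The method outputs $a^t=y_0^t$.

The inequalities $2^\ell\lfloor v_i^t\rfloor\le y_{\ell,i}^t\le2^\ell\lceil v_i^t\rceil$ hold for $\ell=L$. They pass from $\ell$ to $\ell-1$, because the two bounds are even and $w_\ell^t$ changes only odd coordinates, each by one. Hence $a^t\in F(v^t)$. Telescoping (4) gives

$$a^t-v^t=2^{-L}\big(y_L^t-2^Lv^t\big)+\sum_{\ell=1}^L2^{-\ell}w_\ell^t. \tag{5}$$

The first term has mean zero by Theorem 1. The entire input of $B_\ell$ is determined by the instance and by the seeds of the first stage and of $B_{\ell+1},\dots,B_L$. Conditional on these seeds, that input is fixed and Lemma 3 applies. Thus $\mathbb E[w_\ell^t]=0$, and the method is ex ante proportional.

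Sum (5) over periods. Theorem 1 and Lemma 3 give, surely,

$$\|s^t\|_\infty<2^{-L}m+\sum_{\ell=1}^L2^{-\ell}m=m.$$

Each rule receives at most $M$ vectors in the first $T$ periods. With probability at least $1-L\eta=1-\delta$, all the rules stay within $2\beta$ during those periods. On that event,

$$\max_{t\le T}\|s^t\|_\infty\le\tfrac12+2\beta=O\big(\sqrt{\log(nT/\delta)}\big).\qquad∎$$

### A.4 Proof of Theorem 3

For each cycle $Z$ of the complete bipartite graph, let $\chi_Z$ be a table whose entries alternate between $+1$ and $-1$ along $Z$ and vanish elsewhere. Its row and column sums are zero. If $Z$ contains the cell $(1,1)$, choose the entry there to be $+1$.

**Part 1: The lower bound.** Write $\chi_Z=\chi_Z^+-\chi_Z^-$ for the positive and negative parts. For $\lambda\in(0,1)$, the table $\lambda\chi_Z^++(1-\lambda)\chi_Z^-$ has integer row and column sums. Its only roundings are $\chi_Z^-$ and $\chi_Z^+$, the two perfect matchings of $Z$. They change the deviation by $-\lambda\chi_Z$ and $(1-\lambda)\chi_Z$.

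Apply Lemma 2 to the reachable deviations, with the cell $(1,1)$ as first coordinate and $E=\{\chi_Z:(1,1)\in Z\}$. Since $|E|=\kappa$, the lower bound follows.

**Part 2: A finite bound for the minimum-cost lottery.** We use the perceptron cycling theorem (Block and Levin, 1970). For every finite $W\subset\mathbb R^N$ there is a constant $\Gamma$ with the following property. If $d^0=0$ and $d^t=d^{t-1}+u^t$, where $u^t\in W$ and $\langle d^{t-1},u^t\rangle\le0$, then $\|d^t\|_2\le\Gamma$ for all $t$.

Run the lottery (1) on tables. It is feasible because $v^t$ lies in the convex hull of $F(v^t)$, and it is ex ante proportional by construction. Take $(A,a)$ and $(A',a')$ in the support of an optimal $\pi$. Moving equal mass to $(A,a')$ and $(A',a)$ preserves feasibility, so optimality gives

$$\langle A-A',a-a'\rangle\le0.$$

The difference between any two histories of positive probability therefore satisfies the cycling theorem with $W=\{-1,0,1\}^{r\times c}$. Averaging as in Part 4 of Appendix A.1 gives the sure bound $\|s^t\|_\infty\le\Gamma$, where $\Gamma$ depends only on $r$ and $c$.

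**Part 3: A signing rule for cycles.** There are signs $\tau_Z\in\{-1,1\}$ with

$$\Big\|\sum_Z\tau_Z\chi_Z\Big\|_\infty\le rc.$$

To find them, take a vertex of the nonempty polytope $\{x:-1\le x_Z\le1,\ \sum_Zx_Z\chi_Z=0\}$. At most $rc$ of its coordinates lie strictly between $-1$ and $1$. Round each of these to a nearest sign, which changes it by at most one.

The rule draws one uniform sign $\varepsilon$ and stores $\sigma_Z=\varepsilon\tau_Z$ for every cycle. When $Z$ is submitted, it outputs $-\sigma_Z\chi_Z$ and then reverses $\sigma_Z$. On a fixed input, every output has mean zero. At any time, the sum of all outputs equals

$$\tfrac12\sum_Z\sigma_Z\chi_Z-\tfrac\varepsilon2\sum_Z\tau_Z\chi_Z.$$

Each cell lies on $\kappa$ cycles, so this sum has maximum norm at most $(\kappa+rc)/2$.

**Part 4: Halving.** Choose $L\ge1$ with $2^L\ge\Gamma$. Run the method of Part 2 on $(2^Lv^t)_t$ to obtain tables $y_L^t$. Use an independent copy of the rule in Part 3 at each level $\ell=L,\dots,1$.

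The table $y_\ell^t$ has even row and column sums. Its odd cells therefore form a graph with even degrees, which splits into edge-disjoint cycles. Choose such a splitting by a fixed procedure, and submit its cycles to the rule at level $\ell$. Let $w_\ell^t$ be the sum of the outputs. It equals $\pm1$ on odd cells and zero on even cells, and its row and column sums vanish. Define $y_{\ell-1}^t$ by (4). This is an integer table whose row and column sums are half those of $y_\ell^t$.

As in Appendix A.3, the output $a^t=y_0^t$ lies in $F(v^t)$ and satisfies (5). The input of each level is independent of that level's coin, so $\mathbb E[a^t]=v^t$. Summing (5) over periods gives, surely,

$$\|s^t\|_\infty\le2^{-L}\Gamma+\sum_{\ell=1}^L2^{-\ell}\,\frac{\kappa+rc}2\le1+\frac{\kappa+rc}2.\qquad∎$$
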